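\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\tr}{{\rm tr}}
\title{The weak completion of classical relativistic membranes is governed by an inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent Keywords: relativistic membranes, extremal surfaces, weak completion, Vlasov equation.

\noindent AMS classification: 35L72, 35Q75, 35Q83, 53C42.

\section*{Abstract}
We study uniform limits of smooth timelike minimal graphs of space dimension $p\ge2$ and arbitrary codimension in Minkowski space. Unlike limits of strings, they satisfy no differential equation. A hypersurface which is such a limit, with bounded energy, obeys one pointwise curvature inequality. Every analytic hypersurface which obeys it strictly is locally such a limit. We also show that limits with $C^1$ converging induced metrics are membranes carrying a photon gas, and that every analytic membrane of this kind is a limit, with no smallness assumption.

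\section{Relativistic membranes and their limits}

Fix $p\ge2$, set $n=p+1$ and write $z=(t,x)\in\R^n$. Indices $a,b$ run from $0$ to $p$, and $i,j$ from $1$ to $p$. The Minkowski metric is denoted by $\eta$ in all dimensions. A map $u$ from an open set $O\subset\R^n$ to $\R^d$ has a graph and an induced metric,
$$X(z)=(z,u(z)),\qquad \gamma=X^*\eta=\eta+du\cdot du .$$
The graph is timelike if $\gamma$ is Lorentzian. All our Lorentzian metrics $g$ have spacelike slices $\{t={\rm const}\}$. We put
$$G^{ab}=\sqrt{-\det g}\;g^{ab},\qquad P_g\phi=\partial_a(G^{ab}\partial_b\phi)=\sqrt{-\det g}\;\Box_g\phi,$$
and call the solutions of $P_g\phi=0$ \emph{waves}. A (classical) \emph{relativistic membrane} is a $C^\infty$ timelike graph which is a critical point of the area, that is
\begin{equation}\label{mem}
P_\gamma X=0,\qquad\hbox{or equivalently}\qquad \gamma^{ab}\partial_a\partial_bu=0 .
\end{equation}
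The first $n$ components of $P_\gamma X=0$ are the conservation laws $\partial_aG^{ab}=0$, and $-G^{00}$ is the energy density. We regard every $\R^d$ as a subspace of $\ell^2$, so that membranes of different codimensions can be compared in the Euclidean norm.

For strings ($p=1$), equation (\ref{mem}) is not stable under uniform convergence, as observed by Neu \cite{Ne}. The closure was determined by Brenier \cite{Br} for graphs and by Bellettini, Hoppe, Novaga and Orlandi \cite{BHNO} for closed strings. Both works rest on d'Alembert's formula. For $p\ge2$ there is no such formula, and the description of the closure is recorded as an open problem in \cite{No}. A varifold framework for limits is given in \cite{BNO} and an augmented hyperbolic system in \cite{Du}. Convex integration is applied to a related time independent inclusion in \cite{MP}. These works do not tell which motions are reached by classical membranes. Our first result gives a local answer for hypersurfaces.

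\begin{Theorem}\label{local}
Let $u:O\to\R$ be $C^2$, with timelike graph. Set $K_{ab}=\partial_a\partial_bu$ and $H=\gamma^{ab}K_{ab}$.

(i) Assume that $u$ is the locally uniform limit of relativistic membranes $u_k:O\to\R^{d_k}$ whose energy densities are bounded in $L^1_{loc}$. Then, at every point,
\begin{equation}\label{ineq}
H\,K(\ell,\ell)\ge0\quad\hbox{for some $\ell\ne0$ with }\gamma(\ell,\ell)=0 .
\end{equation}

(ii) Conversely, assume that $u$ is real analytic near $z_0$ and that (\ref{ineq}) holds at $z_0$ with strict inequality. Then, on a neighborhood of $z_0$, $u$ is the uniform limit of relativistic membranes $u_k$ with values in $\R^{d_k}$. Their induced metrics converge in $C^\infty$ to a Lorentzian metric. In particular, their slopes and energy densities are uniformly bounded.
\end{Theorem}

Up to a common factor, $K$ and $H$ are the second fundamental form and the mean curvature. So the equation $H=0$ relaxes to the inequality (\ref{ineq}), and the jets of limits, of any order, fill a set with nonempty interior. This happens although each $u_k$ is an exact smooth solution, determined by its Cauchy data.

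The theorem has limitations. Our codimensions $d_k$ are not bounded, part (ii) is local and needs analyticity, and the case of equality in (\ref{ineq}) is not decided. A statement on arbitrarily large regions is given in Theorem \ref{main}.

Here are three examples. An analytic hypersurface at rest, such as a round sphere, is a limit near each point where $H\ne0$, because the average of $K(\ell,\ell)$ over the null vectors $\ell=(1,e)$ is $H/p$. An analytic solution of the non relativistic equation $\partial_{tt}u=\kappa^2\Delta u$, $0<\kappa<1$, is a limit near each point where $du=0$ and $\Delta u\neq0$. Finally, for $u=|x|^2+bt^2$ and $\ell^0=1$, we find $HK(\ell,\ell)=4(p-b)(1+b)$ at the origin. Near the origin, this motion is a limit if $-1<b<p$, and it is not a limit with bounded energy if $b<-1$ or $b>p$.

\subsection*{Proof of Theorem \ref{local} (i)}

We use an algebraic fact:
\begin{equation}\label{alg}
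\hbox{if $R\ge0$ and $R^{ab}\gamma_{ab}=0$, then $R$ is a sum of terms $\ell\otimes\ell$ with $\ell$ null.}
\end{equation}
Indeed, write $R=\sum v_j\otimes v_j$. If the $v_j$ are not all null, one is timelike and another is spacelike. A rotation of this pair preserves $R$ and makes one of them null. We then repeat.

Let $G_k$ be associated with $\gamma_k$, and let $c_k=\sqrt{-\det\gamma_k}$. In terms of the lapse $N$, the unit normal $\nu$ to the slices and the spatial metric $h$, we have $G_k=N\sqrt{\det h}\,(h^{-1}-\nu\otimes\nu)$. Since $\gamma_k\ge\eta$, we have $h\ge I$, $N\le1$ and $|\nu^i|\le\nu^0=1/N$. So $-G_k^{00}\ge1$, and $-G_k^{00}$ controls $c_k$ and all the entries of $G_k$. Along a subsequence, $G_k$ and $c_k$ converge to measures $\bar G$ and $c\ge0$, with $\partial_a\bar G^{ab}=0$.

Any two components $\phi,\psi$ of $X_k$ satisfy
$$\partial_a\partial_b(G_k^{ab}\phi)=0,\qquad \partial_a\partial_b(G_k^{ab}\phi\psi)=2G_k(d\phi,d\psi).$$
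The left-hand sides pass to the limit by uniform convergence. The first identity gives $\bar G^{ab}K_{ab}=0$. The second one then gives $G_k(dX_k^A,dX_k^B)\to\bar G(dX^A,dX^B)$ in distributions. After summation over all components with the signs of $\eta$, it also gives $nc=\bar G^{ab}\gamma_{ab}$.

The normal spaces of $X_k$ are spacelike, so the matrix $c_k\eta^{AB}-G_k(dX_k^A,dX_k^B)$ is nonnegative. We pass to the limit and restrict to the tangent spaces of $X$. The measure $R=c\gamma^{-1}-\bar G$ thus satisfies
$$R\ge0,\qquad R^{ab}\gamma_{ab}=0,\qquad R^{ab}K_{ab}=cH .$$
Suppose that (\ref{ineq}) fails at some point. Nearby, $H\ne0$ and $HK(\ell,\ell)\le-\epsilon(\ell^0)^2$ for all null $\ell$. By (\ref{alg}), $cH^2\le-\epsilon R^{00}$ there. Hence $c$, $R^{00}$ and $\bar G^{00}$ vanish on an open set. This contradicts $-G_k^{00}\ge1$.

\subsection*{Comparison with strings and with the Euclidean case}

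In the Euclidean case, a nonnegative traceless $R$ vanishes, and the same argument gives $H=0$. For strings, $R$ need not vanish, but the limits found in \cite{Br,BHNO} still obey d'Alembert's formula, so they depend only on functions of one variable. The reason is that small wiggles on a string travel in just two directions. On a membrane they have a continuum of directions at their disposal.

\section{The augmented membrane equations}

We call a symmetric tensor $E_{ab}$ \emph{conserved} if ${\rm div}_g(E-\frac12(\tr_gE)g)=0$. For the symmetrized product $E=d\phi\odot d\psi$,
\begin{equation}\label{div}
{\rm div}_g\bigl(E-\tfrac12(\tr_gE)g\bigr)=\tfrac12(\Box_g\phi\;d\psi+\Box_g\psi\;d\phi).
\end{equation}
So $d\Phi\cdot d\Phi$ is conserved for any wave $\Phi$ with values in a real Hilbert space, and $X^*\eta$ is conserved if $P_gX=0$. The metric $g$ is conserved too.

For $\xi\in\R^p\setminus0$, let $\xi_0=\lambda(z,\xi)$ be the larger root of $g^{ab}\xi_a\xi_b=0$. A \emph{photon gas} is a function $f(z,\xi)\ge0$, homogeneous of degree $-n$ in $\xi$, which solves the massless Vlasov equation
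\begin{equation}\label{vlasov}
\partial_tf-\partial_\xi\lambda\cdot\partial_xf+\partial_x\lambda\cdot\partial_\xi f=0 .
\end{equation}
With $h=(g_{ij})$ and $|\xi|_h^2=h^{ij}\xi_i\xi_j$, its stress tensor is
\begin{equation}\label{stress}
\mu[g,f]_{ab}=\int_{|\xi|=1}\frac{f\,\xi_a\xi_b}{\sqrt{\det h}\;|\xi|_h}.
\end{equation}
The denominator equals $|G^{0a}\xi_a|$. It is classical that these notions do not depend on the coordinates, $f$ being a function on one half of the null cone, and that $\mu[g,f]$ is traceless and conserved.

\begin{Proposition}\label{derivation}
Let $u_k$ be relativistic membranes with $u_k\to u$ locally uniformly and $\gamma_k\to g$ in $C^1_{loc}$, where $u:O\to\R^d$ and the Lorentzian metric $g$ are smooth. Then the ``augmented system''
\begin{equation}\label{aug}
P_gX=0,\qquad g=\gamma+\mu[g,f]
\end{equation}
holds, for some nonnegative measure solution $f$ of (\ref{vlasov}).
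\end{Proposition}

Borrowing a word from \cite{Br}, we introduce:

\begin{Definition}
A subrelativistic membrane is a smooth solution $(g,u,f)$ of (\ref{vlasov}), (\ref{aug}) with $f\ge0$.
\end{Definition}

Our second result, Theorem \ref{main}, says that every analytic subrelativistic membrane is a limit of relativistic ones. The steps of the analysis are:

\noindent 1) on a \emph{fixed} metric, the tensors $d\Phi\cdot d\Phi$ fill an open set of conserved tensors, and small waves approximate any photon gas (Section 3);

\noindent 2) a subrelativistic membrane can be deformed so that its defect in (\ref{aug}) falls in that open set (Section 4);

\noindent 3) under the hypotheses of Theorem \ref{local} (ii), $u$ is locally part of a subrelativistic membrane (Section 5).

Proposition \ref{derivation} and Theorem \ref{main} are analogues of the two halves of Burnett's conjecture in general relativity \cite{Bu}; see \cite{HL1,HL2,To} for results on that conjecture.

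\subsection*{Proof of Proposition \ref{derivation}}

This is the usual propagation argument for H-measures \cite{Ta,Ge,FM}. Since $du_k\cdot du_k=\gamma_k-\eta$, the maps $\Phi_k=u_k-u$ are locally uniformly Lipschitz, and they tend to zero. Weak limits give $P_gX=0$ and $d\Phi_k\cdot d\Phi_k\rightharpoonup g-\gamma$. Also, $P_{\gamma_k}\Phi_k=-P_{\gamma_k}u\to0$ locally uniformly.

Along a subsequence, there is an even measure $\varpi\ge0$ on $O\times S^{n-1}$ such that $(A\Phi_k,\Phi_k)\to\int a\,d\varpi$ for all compactly supported scalar pseudodifferential operators $A$ of order 2, with principal symbol $a$. The usual proof by G\aa rding's inequality applies to $\ell^2$-valued maps, because $\Phi_k\to0$ in $L^2_{loc}(O;\ell^2)$. Thus $g-\gamma=\int\xi\otimes\xi\,d\varpi$. Since $P_g\Phi_k\to0$ in $H^{-1}_{loc}$, the measure $\varpi$ is carried by the null cone.

Now let $A$ have order 1. By symmetry of $P_{\gamma_k}$, we have $([P_{\gamma_k},A]\Phi_k,\Phi_k)\to0$. Calder\'on's estimate $\|[A,b]\|_{L^2\to L^2}\le C\|b\|_{C^1}$ shows that $[P_{\gamma_k}-P_g,A]\to0$ from $H^1$ to $H^{-1}$. Hence $\int\{G(\xi,\xi),a\}\,d\varpi=0$. This is the weak form of (\ref{vlasov}), when $f$ is defined by identifying $\int\xi\otimes\xi\,d\varpi$ with (\ref{stress}).

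\subsection*{Comments on the augmented system}

For the converse, we look for a small wave $\Phi$ with $d\Phi\cdot d\Phi=g-\gamma$. Then $(u,\Phi)$ has induced metric $g$ and solves (\ref{mem}). Geometric optics at frequency $\nu$ does this approximately. But the resulting graph has curvature of order $\nu$, and the energy estimates for (\ref{mem}) let errors grow like $e^{C\nu t}$. So we do not correct the error through the Cauchy problem. We keep the metric fixed, and use that the constraint is \emph{linear} in the kernel $\Phi(z)\cdot\Phi(z')$.

\section{Integration of the constraint on a fixed metric}

A \emph{cone} is a set
$$D=\{t_*\le t\le T,\ |x|\le R-2t\},\qquad -1/2<t_*<T<R/2.$$
A metric is \emph{admissible} if it is smooth and Lorentzian on $\R^n$ and equals $\eta$ outside a compact subset of $\{t>-1/2\}$. This compact set is kept fixed when the metric varies. The metric is \emph{adapted} to $D$ if, on $D$, the coordinates $z^a$ are waves and light rays have speed $|dx/dt|<2$. Waves and photon gases on $D$ are then determined by their data on the base of $D$.

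A \emph{kernel} is a smooth real function $\Gamma(z,z')$ which is a wave in each variable and whose four Cauchy data at $t=t'=-1$ have compact support. We write $|\Gamma|_s$ for the $H^s$ norm of these data, and $S[\Gamma]$ for the symmetric part of $(\partial_a\partial'_b\Gamma)(z,z)$. As in (\ref{div}), $S[\Gamma]$ is conserved.

\begin{Proposition}\label{onto}
Given an admissible $g_0$, a cone $D$ and $s$, there are $k$ and $C$ with the following property. If $g$ is admissible, adapted to $D$ and close enough to $g_0$ in $C^\infty$, then every smooth conserved tensor $E$ on $D$ equals $S[\Gamma]$ for a symmetric kernel with $|\Gamma|_s\le C\|E\|_{C^k(D)}$.
\end{Proposition}

The proof uses Nash's device \cite{Na} of trading $d\phi\odot d\psi$ for $-\psi\,\partial^2\phi$. It also uses distorted plane waves with a variable delay, a tool of recent work on the Lorentzian Calder\'on problem \cite{ORS}; see also \cite{FO}. No assumption on caustics is needed here.

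\subsection*{Proof}

Let $\Pi$ denote the $g$-traceless part. The main task is to solve
\begin{equation}\label{hess}
\Pi\,(\partial_a\partial_b\Gamma)(z,z)=F_{ab}(z)
\end{equation}
for a given traceless $F$. Here both derivatives act on the first variable, and $\Gamma$ need not be symmetric.

\medskip\noindent\emph{Step 1: first fronts.}
Let $J^\pm$ denote causal future and past. For $\theta\in S^{p-1}$, set
$$U_\theta(z)=\max\{\theta\cdot y:\ (-1,y)\in J^-(z)\}.$$
This function is nondecreasing along future causal curves and increasing along timelike ones. So ${\cal F}_\tau=\{U_\theta\ge\tau\}$ contains its own future.

Let $t\mapsto(t,Y_\theta(t,y))$ be the light ray leaving $(-1,y)$ with velocity $(1,-\theta)$. Recall that a causal curve from a spacelike submanifold to $z$ can be replaced by a timelike one, unless it is a normal null geodesic with no focal point before $z$ \cite[Theorem 10.51]{ON}. We apply this to the plane $\{t=-1,\ \theta\cdot y=U_\theta(z)\}$, and use that $g$ is flat for $t\le-1/2$. We get
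$$U_\theta(t,x)=\max\{\theta\cdot y:\ Y_\theta(t,y)=x\},$$
and $\partial_yY_\theta$ is invertible at all earlier times along a maximizing ray.

Fix $z_0=(t_0,x_0)$ with $t_0>-1/2$. For almost every $\theta$, two properties hold. First, the maximizing $y$ is unique, since the support function of a compact set is differentiable almost everywhere. Second, $x_0$ is a regular value of $Y_\theta(t_0,\cdot)$. This follows from Sard's theorem: the flow of light rays is a diffeomorphism between the sphere bundles of two slices, so $(\theta,y)\mapsto Y_\theta(t_0,y)$ is a submersion.

For such a $\theta$ and for $z$ near $z_0$, the equation $Y_\theta(t,y)=x$ has finitely many smooth solutions $y(z)$, and one of them is the strict maximizer. So $U_\theta$ is smooth near $z_0$, and $dU_\theta$ is null and nonzero. Moreover, $\theta\cdot y$ defines a smooth solution $\tilde U\le U_\theta$ of the eikonal equation on a thin tube of rays around the maximizing one, from $t=-1$ to slightly beyond $t_0$. Near $z_0$ we have $\tilde U=U_\theta$.

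All of this persists under small changes of $\theta$ and $g$. By the second property, the direction of $dU_\theta(z_0)$ covers an open set as $\theta$ varies. Since $n\ge3$, a quadratic form vanishing on an open part of the null cone is a multiple of the metric. We can therefore choose finitely many directions $\theta_j$ so that the tensors $dU_j\otimes dU_j$ form a basis of the traceless tensors near $z_0$. We drop the index $j$ for a while.

The progressing wave expansion \cite{Fr} and Borel's lemma give a smooth amplitude $a(z,\tau)$, supported in the tube, such that $P_g[(\tilde U-\tau)_+a]$ is smooth in $(z,\tau)$. Its value $a_0(z)$ on the front $\tau=\tilde U$ can be taken nonzero near $z_0$. We remove the smooth error by solving forward from $t=-1$ with zero data. This yields finite energy waves $\phi_\tau$, supported in ${\cal F}_\tau$ for $t\ge-1$. On a neighborhood $W$ of $z_0$,
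\begin{equation}\label{front}
\partial^2\phi_\tau=a_0\,dU\otimes dU\;\delta(U-\tau)+b(z,\tau)\,1_{U>\tau},
\end{equation}
with $b$ smooth.

\medskip\noindent\emph{Step 2: a Volterra equation.}
After shrinking $W$, take coordinates $(U,v,y')$ on it such that $\nabla U=\partial_v$. In these coordinates,
\begin{equation}\label{box}
\Box_g=2\partial_U\partial_v+(\hbox{second order terms in }\partial_v,\partial_{y'})+(\hbox{first order terms}).
\end{equation}
Choose $r>0$ and a neighborhood $V\subset\{|t-t_0|<r\}$ of $z_0$ so that, with $t_1=t_0+2r$, the compact set $Q=J^+(\bar V)\cap\{t\le t_1\}$ lies in $W$.

Let $\zeta$ be smooth on $\{t\le t_1\}$ and supported in $Q$. Let $\psi_\tau$ be the wave in ${\cal F}_\tau\cap\{t\le t_1\}$ which equals $\zeta$ on $\{U=\tau\}$ and vanishes outside $Q$. This characteristic problem is classical \cite{Re}. The transversal derivatives on $\{U=\tau\}$ are found by integration along the rays, and the remaining flat error is removed by solving forward. The solution is smooth in $(z,\tau)$ up to the boundary, has compact support in $\tau$, and each of its $C^m$ norms is bounded by some $C^{m'}$ norm of $\zeta$. Set
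$${\cal V}\zeta(z)=\int_{\tau<U(z)}b(z,\tau)\psi_\tau(z)\,d\tau,\qquad
\|\zeta\|^2_{k,\sigma}=\sum_{|\alpha|\le k}\int_{t<t_1}e^{-2\sigma t}|\partial^\alpha\zeta|^2 .$$
We claim that, for large $\sigma$,
\begin{equation}\label{volt}
\|{\cal V}\zeta\|_{k+1,\sigma}\le C_k\,\sigma^{-1/2}\|\zeta\|_{k+1,\sigma}.
\end{equation}

Let $Z$ stand for the fields $\partial_v$, $\partial_{y'}$ and $\partial_U+\partial_\tau$. They are tangent to $\{U=\tau\}$, where $Z^\alpha\psi$ is a derivative of $\zeta$ of order $|\alpha|$. By (\ref{box}), $\Box_gZ^\alpha\psi$ is a combination of the $\partial_zZ^\beta\psi$ with $|\beta|\le|\alpha|$. The energy flux through a null hypersurface involves only tangential derivatives. So the energy inequality with weight $e^{-2\sigma t}$, integrated in $\tau$, gives for large $\sigma$
\begin{equation}\label{energy}
\sigma\sum_{|\alpha|\le k}\iint_{U>\tau,\ t<t_1}e^{-2\sigma t}\bigl(|\partial_zZ^\alpha\psi|^2+|Z^\alpha\psi|^2\bigr)\,dz\,d\tau\le C_k\|\zeta\|_{k+1,\sigma}^2 .
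\end{equation}
In the coordinates $(U,v,y')$, we have $\partial^\alpha{\cal V}\zeta=\int_{\tau<U}Z^\alpha(b\psi)\,d\tau$. We take $|\alpha|\le k$ and differentiate once more in $z$. This produces an integral controlled by (\ref{energy}), and a boundary term controlled by $\|\zeta\|_{k,\sigma}$. Since $\zeta$ vanishes in the past, $\|\zeta\|_{k,\sigma}\le C\sigma^{-1}\|\zeta\|_{k+1,\sigma}$. This proves (\ref{volt}).

Let now $F$ be smooth, traceless and supported in $V$. By (\ref{volt}), the equation
$$\sum_j\bigl(a_{0,j}\,\zeta_j\,dU_j\otimes dU_j+\Pi{\cal V}_j\zeta_j\bigr)=F\qquad(t\le t_1)$$
is solved by a Neumann series which converges in every Sobolev norm.

Extend the Cauchy data of $\psi_{j,\tau}$ at $t=t_1$ across $\{U_j=\tau\}$, by a linear extension operator, to smooth compactly supported functions of $(x,\tau)$. They define global waves, still denoted by $\psi_{j,\tau}$. These agree with the previous ones on ${\cal F}_{j,\tau}\cap\{t\le t_1\}$ by backward uniqueness, because ${\cal F}_{j,\tau}$ contains its own future. Put
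$$\Gamma(z,z')=\sum_j\int\phi_{j,\tau}(z)\,\psi_{j,\tau}(z')\,d\tau .$$
The Cauchy data of $\phi_{j,\tau}$ at $t=-1$ are smooth functions multiplied by $1_{\theta_j\cdot x>\tau}$. So the integration in $\tau$ makes the data of $\Gamma$ smooth, and $\Gamma$ is a kernel. For $-1<t\le t_1$, equation (\ref{hess}) holds in $W$ by (\ref{front}). It also holds outside $Q$, where $\psi_j$ vanishes to infinite order on the support of $\phi_j$.

\medskip\noindent\emph{Step 3: marching in time.}
Take $\chi\in C_c^\infty(\{t>-1/2\})$ equal to 1 on $D$. Cover its support by finitely many sets $V$ as above, and let $r_*$ be the least of their $r$. Suppose that $F$ is supported in ${\rm supp}\,\chi$ and vanishes for $t\le t'$. A partition of unity and Step 2 give a kernel solving (\ref{hess}) for $t\le t'+r_*$. We multiply the residual by $\chi$ and repeat. After finitely many steps, (\ref{hess}) holds on $D$.

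Any smooth traceless $F$ on $D$ can be extended and treated in this way. Each step loses finitely many derivatives, so $|\Gamma|_s\le C\|F\|_{C^k(D)}$ for some $k$. The finitely many choices made for $g_0$ remain valid for $g$ near $g_0$, with uniform constants.

\medskip\noindent\emph{Step 4: conclusion.}
On $D$ we have $\Box_g=g^{ab}\partial_a\partial_b$, so $\Pi$ may be dropped from (\ref{hess}). Solve the transport equation $g^{a0}\partial_aw_0'=\tr_gE$ and set $w_i'=0$. Then $F_{ab}=\partial_{(a}w'_{b)}-E_{ab}$ is traceless. Let $\Gamma$ solve (\ref{hess}) on $D$, and set $w''_b=(\partial_b\Gamma)(z,z)$. Then $S[\Gamma]_{ab}=\partial_{(a}w''_{b)}-F_{ab}$, whence
$$E-S[\Gamma]=\sum_bdz^b\odot dw_b,\qquad w=w'-w'' .$$
The left-hand side is conserved and the $z^b$ are waves. By (\ref{div}), the $w_b$ are waves on $D$. We extend $z^b$ and $w_b$ to global waves with compactly supported data, add $\sum_bz^b\,w_b(z')$ to $\Gamma$, and symmetrize. This proves Proposition \ref{onto}.

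\subsection*{Positive kernels}

The kernel just found has no sign. We will add it to a positive kernel which dominates it. Let $\cal H$ be $L^2(\R^p;\C)$, viewed as a real Hilbert space.

\begin{Proposition}\label{positive}
Let $g$ be admissible and $m\ge2$.

(a) There is an $\cal H$-valued wave $\Phi$ of class $C^m$ such that $B=d\Phi\cdot d\Phi$ is $C^\infty$ and every symmetric kernel has the form $\Gamma(z,z')=\Phi(z)\cdot L\Phi(z')$, with $L$ symmetric and $\|L\|\le C|\Gamma|_s$. Here $s$ and $C$ depend only on $m$ and $p$. Along a smooth family of metrics, $B$ varies continuously in $C^\infty_{loc}$ and $\Phi$ stays locally bounded.

(b) If $g$ is adapted to $D$ and $f$ is a smooth photon gas on $D$, there are smooth $\cal H$-valued waves $\Phi_\nu$ such that $\Phi_\nu\to0$ uniformly on $D$ and $d\Phi_\nu\cdot d\Phi_\nu\to\mu[g,f]$ in $C^\infty(D)$.
\end{Proposition}

\subsection*{Proof}

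We use the standard pseudodifferential calculus in $x$ \cite{Tay}. Modulo smoothing operators, $P_g$ has a right factor $\partial_t-iA(t)$, where $A$ has principal symbol $\lambda$. For $t\le-1/2$, we take for $A$ the Fourier multiplier $A_0$ of a smooth, even, positive function equal to $|\xi|$ for $|\xi|\ge1$. Let ${\cal U}(t)$ be the propagator of $\partial_t-iA$ from $t=-1$. Let ${\cal W}(t)w$ be the complex wave with data $(w,iA_0w)$ at $t=-1$. Then ${\cal W}-{\cal U}$ is smoothing.

For an operator $Q$ with symbol $q\in S^{-r}$, define $\Phi(z)\in\cal H$ by
$$({\cal W}(t)Qw)(x)=(w,\Phi(t,x))_{L^2}.$$
This is a wave, of class $C^m$ if $r>m+p/2$. The function $\partial_a\Phi\cdot\partial_b\Phi$ is the real part of the Schwartz kernel of $(\partial_a{\cal W})QQ^*(\partial_b{\cal W})^*$ on the diagonal.

Conservation of the charge ${\rm Im}\int\bar\phi\,G^{0a}\partial_a\phi\,dx$ gives ${\cal U}^*M(t){\cal U}=M(-1)$ modulo smoothing operators, where $M$ has principal symbol $|G^{0a}\xi_a|$. Egorov's theorem states that conjugation by $\cal U$ acts continuously on each class of pseudodifferential operators and transports principal symbols by (\ref{vlasov}). It follows that ${\cal U}QQ^*{\cal U}^*$ is pseudodifferential of order $-2r$, smoothly in $t$ and in any parameter of the metric. Its principal symbol $\rho$ equals $|q|^2$ at $t=-1$, and $|G^{0a}\xi_a|\rho$ solves (\ref{vlasov}). Therefore, with $\rho$ cut off near $\xi=0$,
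\begin{equation}\label{egorov}
\partial_a\Phi\cdot\partial_b\Phi=(2\pi)^{-p}\int\rho\,\xi_a\xi_b\,d\xi+{\cal R}_{ab}[q].
\end{equation}
The remainder is the integral in $\xi$ of a symbol of order $1-2r$, plus the diagonal of a smoothing operator. So $\cal R$ is continuous from $S^{-r}$ to $C^\infty_{loc}$ when $r>n/2$. The same holds for $q\mapsto|\Phi|^2$.

For (a), take $s>2m+p$ and $q=(1+|\xi|^2)^{-s/4}$. By (\ref{egorov}), $B$ is smooth and depends continuously on parameters. The real wave with data $(\phi_0,\phi_1)$ at $t=-1$ is $\Phi(z)\cdot Q^{-1}(\phi_0-iA_0^{-1}\phi_1)$. We apply this in each variable of $\Gamma$. Since $H^s(\R^{2p})\subset H^{s/2}\otimes H^{s/2}$, we obtain a symmetric $L$ with Hilbert--Schmidt norm at most $C|\Gamma|_s$.

For (b), add a small positive constant to $f$ on the base of $D$ (for $|\xi|=1$), extend it, and multiply by the square of a cutoff. By a diagonal argument, we may thus assume that $f$ is a global solution and that $\sqrt f$ is smooth with compact support in $x$. Take $\chi\in C_c^\infty(1,2)$ with $\int\chi(r)^2dr/r=1$, and
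$$q_\nu=\bigl((2\pi)^pf(-1,x,\xi)/|\xi|\bigr)^{1/2}\chi(|\xi|/\nu).$$
The flow of (\ref{vlasov}) commutes with dilations of $\xi$. Hence the first term in (\ref{egorov}) is exactly $\mu[g,f]$ for large $\nu$. The symbols $q_\nu$ are bounded in $S^{-(n+1)/2}$ and tend to zero in $S^{-r}$ for $n/2<r<(n+1)/2$. So ${\cal R}[q_\nu]$ and $|\Phi_\nu|^2$ tend to zero, and the proof is complete.

\section{Weak completion of relativistic membranes}

\begin{Theorem}\label{main}
Let $(g,u,f)$ be a subrelativistic membrane, of any codimension, which is real analytic on a neighborhood of a cone $D$. Then there are relativistic membranes $u_k:D\to\R^{d_k}$ such that $u_k\to u$ uniformly and $\gamma_k\to g$ in $C^\infty(D)$.
\end{Theorem}

There is no restriction on the size of $D$, on the size of $f$, or on conjugate points. Analyticity is used only in the following lemma.

\begin{Lemma}\label{room}
Let $(g,u,f)$ be an analytic subrelativistic membrane near a cone $D_2$, and let $D_1$ be a cone in the interior of $D_2$. Let $B$ be smooth and conserved on $D_2$. For all $k$ and $\epsilon>0$, there is a smooth family $(g_\delta,u_\delta,f_\delta)$ near $D_1$, equal to $(g,u,f)$ for $\delta=0$, such that $P_{g_\delta}X_\delta=0$, $f_\delta$ is a photon gas for $g_\delta$, and
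$$\|g_\delta-\gamma_\delta-\mu[g_\delta,f_\delta]-\delta B\|_{C^k(D_1)}\le\epsilon\delta\qquad\hbox{for small }\delta>0 .$$
\end{Lemma}

\subsection*{Proof of Lemma \ref{room}}

At first we let all the components of $X$ vary. We keep the $G^{0a}$ fixed and vary $h=(g_{ij})$, which then determines $g$. Dots denote first variations, and $\Delta=g-X^*\eta-\mu[g,f]$. Since $g\ge\eta$, light rays have speed at most 1.

\medskip\noindent\emph{Step 1: the linearized system is of Cauchy--Kovalevskaya type.}
The spatial components of the equation $\dot\Delta=B$ read
\begin{equation}\label{lin}
({\cal M}\dot h)_{ij}=B_{ij}+2\eta(\partial_{(i}X,\partial_{j)}\dot X)+\mu[g,\dot f]_{ij}.
\end{equation}
To describe $\cal M$, use an $h$-orthonormal frame and write the spatial part of $\mu[g,f]$ as $\mu'=\int\omega\otimes\omega\,d\rho$, with $\rho\ge0$ on the unit sphere. By (\ref{stress}),
$${\cal M}\dot h=\dot h+\tfrac12(\tr\dot h)\mu'-\tfrac12\int\dot h(\omega,\omega)\,\omega\otimes\omega\,d\rho .$$
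This linear map is invertible. Indeed, let ${\cal M}\dot h=0$. Taking the trace gives $(2+\tr\mu')\,\tr\dot h=\tr(\mu'\dot h)$, so $\tr\dot h\;\tr(\mu'\dot h)\ge0$. We now pair with $\dot h$ and use $\mu'\le I$, which follows from (\ref{aug}). We get $|\dot h|^2\le\frac12\int|\dot h\omega|^2d\rho\le\frac12|\dot h|^2$, so $\dot h=0$.

The linearized wave and Vlasov equations are
\begin{equation}\label{lin2}
\begin{aligned}
P_g\dot X&=-\partial_i(\dot G^{ij}\partial_jX),\\
\partial_t\dot f-\partial_\xi\lambda\cdot\partial_x\dot f+\partial_x\lambda\cdot\partial_\xi\dot f&=\partial_\xi\dot\lambda\cdot\partial_xf-\partial_x\dot\lambda\cdot\partial_\xi f .
\end{aligned}
\end{equation}
Their right-hand sides involve only $\dot h$ and $\partial_x\dot h$. Eliminating $\dot h$ by (\ref{lin}), we obtain a linear evolution system for $(\partial\dot X,\dot f)$. It is of first order in $(x,\xi)\in\R^p\times S^{p-1}$, contains integrals over $S^{p-1}$, and has analytic coefficients.

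On the base of $D_2$ we take $\dot X=0$ and $\dot f=0$. The velocity $\partial_t\dot X$ enters $\dot\Delta_{0a}$ only through a nonzero multiple of $\eta(\partial_t\dot X,\partial_aX)$. Since $\gamma$ is nondegenerate, we can choose a smooth velocity such that all the components of $\dot\Delta=B$ hold on the base. We call these the exact data.

\medskip\noindent\emph{Step 2: approximate solution.}
We recall Ovsyannikov's linear theorem \cite{Tr}. In a scale of Banach spaces $E_\varrho$, $0<\varrho\le\varrho_0$, let ${\cal L}(t):E_\varrho\to E_{\varrho'}$ be continuous in $t$, with norm at most $C/(\varrho-\varrho')$. Then $\partial_tV={\cal L}V+F$ is solvable for a time depending only on $\varrho_0/C$, for all data and continuous sources in $E_{\varrho_0}$.

We use spaces of bounded holomorphic functions on complex neighborhoods of $({\rm section\ of\ }D_2)\times S^{p-1}$. By compactness, $D_2$ can be cut into finitely many slices $t_l\le t\le t_{l+1}$, on each of which our system is solvable for \emph{all} polynomial data and sources.

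Fix a large integer $m$. Replace $B_{ij}$ and the exact data by polynomial approximations, and solve on the first slice. At each later $t_l$, approximate the current values of $(\dot X,\partial_t\dot X,\dot f)$ by polynomials, and continue. Time derivatives are determined by the system. So the jumps at $t_l$ of the derivatives of $\dot X,\dot f,\dot h$ of order at most $2m$ can be made as small as we wish.

Subtract from $\dot h$ the terms $[\partial_t^j\dot h](t_l,x)\,(t-t_l)_+^j/j!$, $j\le m$, where brackets denote jumps. The result is $C^m$, and we approximate it by a smooth tensor. We now call this smooth tensor $\dot h$, and solve (\ref{lin2}) again with it and with the exact data. For given $\dot h$, (\ref{lin2}) consists of an ordinary wave equation and a transport equation, whose estimates depend only on the background. So the new $(\dot X,\dot f)$ is close to the old one on every slice.

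Consequently, $E=\dot\Delta-B$ is smooth, its spatial components are arbitrarily small on $D_2$, and all its components are arbitrarily small on the base. This holds in $C^{m-m_0}$, with $m_0$ independent of $m$.

\medskip\noindent\emph{Step 3: the remaining components.}
Define $g_\delta$ by $h+\delta\dot h$. Let $X_\delta$ and $f_\delta$ solve the wave and Vlasov equations of $g_\delta$ on $D_2$, with the Cauchy data of $X+\delta\dot X$ and of $f$. Then $f_\delta\ge0$, and the first variation of this family is $(\dot h,\dot X,\dot f)$. The defect $\Delta_\delta$ is conserved for $g_\delta$, and $\Delta_0=0$. So $\dot\Delta$ is conserved for $g$, and so is $E$.

Take an orthonormal frame with $e_0$ normal to the slices, and set $\alpha=E(e_0,e_0)$, $\beta_i=2E(e_0,e_i)$. Conservation of $E$ says that
$$e_0\alpha-\sum_ie_i\beta_i\qquad\hbox{and}\qquad e_0\beta_i-e_i\alpha$$
are linear combinations of $\alpha$, $\beta$, the $E_{ij}$ and the first derivatives of the $E_{ij}$. This is a symmetric hyperbolic system whose speeds do not exceed that of light. By energy estimates, and for $m$ large, we can ensure that $\|E\|_{C^k(D_2)}\le\epsilon/2$.

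Finally, the first $n$ components of $X_\delta$ differ from $z$ by $O(\delta)$. We use them as new coordinates near $D_1$. This makes $X_\delta$ a graph, and changes $\Delta_\delta=\delta(B+E)+O(\delta^2)$ only by $O(\delta^2)$. The lemma follows.

\subsection*{Proof of Theorem \ref{main}}

Choose cones $D\Subset D_1\Subset D_2$ in the domain of analyticity. Extend $g$ from a neighborhood of $D_2$ to an admissible metric, by interpolating its lapse, shift and spatial part with the flat ones. Fix a large $m$. Proposition \ref{positive} (a) provides $s$ and a conserved tensor $B$.

By Propositions \ref{onto} and \ref{positive} (a), there are $k$ and $\epsilon>0$ with the following property. Let $g'$ be admissible, close to $g$ and adapted to $D_1$, and let $\Phi'$, $B'$ be given by Proposition \ref{positive} (a). Let $E$ be conserved for $g'$, with $\|E\|_{C^k(D_1)}\le3\epsilon$. Then $E=d\Phi'\cdot L\,d\Phi'$ on $D_1$, with $L$ symmetric and $\|L\|\le1$. Hence
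\begin{equation}\label{open}
B'+E=d\Psi\cdot d\Psi,\qquad\hbox{where }\Psi=(I+L)^{1/2}\Phi'
\end{equation}
is a wave of class $C^m$ with $|\Psi|\le2|\Phi'|$.

Apply Lemma \ref{room} with these $B$, $k$, $\epsilon$. Gluing $g_\delta$ to $g$ outside a neighborhood of $D_1$, we get a smooth family of admissible metrics adapted to $D_1$. Let $B_\delta$ be the corresponding tensors. Take $\delta>0$ so small that $\|B_\delta-B\|_{C^k(D_1)}\le\epsilon$. Then take $\Phi_\nu$ from Proposition \ref{positive} (b), applied to $(g_\delta,f_\delta)$. The tensor
$$E=\delta^{-1}(g_\delta-\gamma_\delta-d\Phi_\nu\cdot d\Phi_\nu)-B_\delta$$
is conserved for $g_\delta$, and its $C^k$ norm is at most $3\epsilon$ for large $\nu$. By (\ref{open}), the graph of
$$v=(u_\delta,\ \Phi_\nu,\ \sqrt\delta\,\Psi):D_1\to\R^d\oplus{\cal H}\oplus{\cal H}$$
has induced metric exactly $g_\delta$. All its components are waves for $g_\delta$. So $v$ is an exact $C^m$ solution of (\ref{mem}). For $\delta$ small and $\nu$ large, $v$ is uniformly close to $(u,0,0)$, and $g_\delta$ is close to $g$ in $C^m$.

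It remains to reach finite codimension and infinite smoothness. Now $v$ is fixed, so ordinary Cauchy stability suffices. Approximate the Cauchy data of $v$ on the base of $D_1$, in $C^{m-1}$, by smooth data with values in a finite dimensional subspace containing $\R^d$. The corresponding smooth local solution $v'$ of (\ref{mem}) takes values in that subspace, and
$$\gamma^{ab}(\partial v')\,\partial_a\partial_b(v'-v)=\bigl(\gamma^{ab}(\partial v)-\gamma^{ab}(\partial v')\bigr)\partial_a\partial_bv .$$
The principal part is scalar and the coefficients are functions of inner products. So the $H^{m-2}$ energy estimates for this equation do not depend on the dimension of the target. By the usual continuation argument, if the data are close enough, then $v'$ exists and is smooth on $D$, and it is as close as we wish to $v$ in $C^{m-m_1}(D)$, where $m_1$ depends only on $p$. A diagonal sequence with $m\to\infty$ proves the theorem.

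\section{Analytic motions carry a photon gas}

To deduce Theorem \ref{local} (ii), we must produce $g$ and $f$. The main point is that, locally and in the analytic class, the Vlasov equation imposes nothing on the stress tensor beyond the obvious conditions.

\begin{Proposition}\label{gas}
Let $g$ be an analytic Lorentzian metric near $0\in\R^n$, $n\ge3$. Let $\mu$ be analytic, traceless, conserved and positive definite. Then, near $0$, $\mu=\mu[g,f]$ for an analytic photon gas $f>0$.
\end{Proposition}

\subsection*{Proof}

We make a linear change of coordinates, a dilation, and a multiplication of $g$ and $\mu$ by constants. We may then assume that $g(0)=\eta$, and that $g$ and $\mu$ are holomorphic and as close as we wish to $\eta$ and $\mu(0)$ on any prescribed polydisc. Quantities which become small under this dilation are written $o(1)$, and constants do not depend on it. Let ${\bf D}_r$ be the polydisc of radius $r$. Let $\cal T$ be the Banach space of bounded holomorphic tensors on ${\bf D}_1$ which are traceless and conserved.

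Let $\Sigma_\Lambda=\{\omega\in\C^p:\ \omega\cdot\omega=1,\ |\omega|<\Lambda\}$. For $\omega\in\Sigma_\Lambda$, solve
$$\partial_t\varphi_\omega=\lambda(z,\partial_x\varphi_\omega),\qquad L^a\partial_ay_\omega=0,\qquad\partial_a(J_\omega L^a)=0,\qquad L^a=G^{ab}\partial_b\varphi_\omega,$$
with $\varphi_\omega=\omega\cdot x$, $y_\omega=x$ and $J_\omega=1$ at $t=0$. In the flat case the solutions are $t+\omega\cdot x$, $x+t\omega$ and $1$. For fixed $\Lambda$, the method of characteristics gives solutions which are holomorphic on ${\bf D}_2\times\Sigma_\Lambda$ and differ from these by $o(1)$. For $F$ holomorphic near $0\in\C^p$, the ``dust''
$$T_\omega[F]=F(y_\omega)\,J_\omega\,d\varphi_\omega\otimes d\varphi_\omega$$
is traceless and conserved. A superposition over the real sphere,
\begin{equation}\label{super}
\int_{S^{p-1}}T_\omega[F(\cdot,\omega)]\,d\omega,
\end{equation}
equals $\mu[g,f]$, where $f$ solves (\ref{vlasov}) with $f=\sqrt{\det h}\,|\omega|_hF(x,\omega)$ at $t=0$, $|\omega|=1$.

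We first represent the elements of $\cal T$ by complex dusts. We then replace complex dusts by real ones, with an error which is small on the whole of ${\bf D}_1$.

\medskip\noindent\emph{Step 1: complex dusts.}
We claim that there are $r_1>0$, $C$ and a finite measure $\varpi$ on $\Sigma_2$ such that every $E\in\cal T$ equals $\int T_\omega[F_\omega]\,d\varpi$ near $0$, with $|F_\omega|\le C\|E\|$ on ${\bf D}_{r_1}$. The construction is a contour integral in the tradition of Whittaker and Penrose.

Choose real unit vectors $\omega_j$, with nonzero first components, such that the $(1,\omega_j)^{\otimes2}$ form a basis of the $\eta$-traceless tensors. On $\{x_1=0\}$, decompose $E$ on the basis $d\varphi_{\omega_j}\otimes d\varphi_{\omega_j}$. The rays are transversal to this hyperplane, so each term extends to a dust. After subtracting these dusts, and on a smaller fixed polydisc, we may assume that $E=0$ on $\{x_1=0\}$.

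Let $\pi E$ be the $\eta$-traceless part of the block $(E_{ab})_{a,b\ne1}$. Choose real unit vectors $\theta_l$, orthogonal to the first basis vector $e_1$, such that the $(1,\theta_l)^{\otimes2}$ form a basis of the range of $\pi$. For $p=2$ these are $\pm e_2$. For $|w|\le1/2$, consider the directions
$$\omega_l(w)=we_1+\sqrt{1-w^2}\;\theta_l\in\Sigma_2 .$$
For them, $L^1=w+o(1)$ and $L^0=-1+o(1)$. Let $\sigma_l(z)$ be holomorphic functions vanishing on $\{x_1=0\}$, and consider
$$\partial_a(\rho L^a)=\partial_1\sigma_l .$$
For $|w|=1/2$, let $\rho_l$ be the solution vanishing on $\{x_1=0\}$. For $|w|\le1/2$, let $\rho_l'$ be the solution vanishing on $\{t=0\}$. Then $(\rho_l-\rho_l')\,d\varphi\otimes d\varphi$ is a dust, with $F=\rho_l|_{t=0}$. Since $\rho'_l$ is holomorphic in $w$ on the disc, it does not contribute to a contour integral. So
$${\cal A}\sigma=\sum_l\frac1{2\pi i}\oint_{|w|=1/2}\rho_l\;d\varphi_{\omega_l(w)}\otimes d\varphi_{\omega_l(w)}\,dw$$
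is a superposition of dusts.

To invert $\pi\cal A$ we use a norm of the kind familiar from the Goursat problem:
$$[a]=\sum_{j\ge0}\frac{r^j}{j!}\max_{|\alpha|=j}\kappa^{\alpha_1}|\partial^\alpha a(0)|,\qquad0<\kappa<1 .$$
By Leibniz's rule it is an algebra norm. It is at most twice the supremum of $|a|$ on ${\bf D}_{2r}$, and it bounds $|a|$ on ${\bf D}_{\kappa r/n}$. If $\cal I$ denotes integration in $x_1$ from $0$, then $[{\cal I}\partial_ba]\le\kappa[a]$ for $b\neq1$. The equation for $\rho_l$ is
$$L^1\rho_l+\sum_{b\ne1}{\cal I}\partial_b(L^b\rho_l)=\sigma_l .$$
Thus $[\rho_l-\sigma_l/w]\le(C\kappa+o(1))[\sigma_l]$, and the residue theorem gives
$$\Bigl[{\cal A}\sigma-\sum_l\sigma_l\,(1,\theta_l)^{\otimes2}\Bigr]\le(C\kappa+o(1))[\sigma].$$
We fix $\kappa$ and $r$ small. A Neumann series then solves $\pi{\cal A}\sigma=\pi E$, with $[\sigma]\le C\|E\|$.

The difference $E'=E-{\cal A}\sigma$ is traceless and conserved, vanishes on $\{x_1=0\}$, and has $\pi E'=0$. The algebraic conditions express all its components in terms of the $E'_{1a}$. For these, ${\rm div}_gE'=0$ is a homogeneous Cauchy--Kovalevskaya system in the direction $x_1$, with zero data. So $E'=0$, which proves the claim.

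\medskip\noindent\emph{Step 2: real dusts.}
Let $Z_l(\omega',\omega)$ be the kernel of the projection onto spherical harmonics of degree $l$. It is a Gegenbauer polynomial in $\omega'\cdot\omega$ (a Chebyshev polynomial if $p=2$), bounded by $C^{l+1}$ on $\Sigma_2\times\Sigma_2$. Set ${\cal Z}_N=\sum_{l\le N}Z_l$. There is $A=A(p)\ge1$ such that $|{\cal Z}_N|\le A^{N+1}$ on $\Sigma_2\times\Sigma_2$ and, for $\Lambda$ large, $\Theta$ holomorphic on $\Sigma_\Lambda$ and $\omega'\in\Sigma_2$,
\begin{equation}\label{harm}
\Bigl|\Theta(\omega')-\int_{S^{p-1}}{\cal Z}_N(\omega',\omega)\Theta(\omega)\,d\omega\Bigr|\le(A/\Lambda)^{N+1}\sup_{\Sigma_\Lambda}|\Theta| .
\end{equation}

Indeed, let $\sup|\Theta|=1$ and first take $\omega'$ real. The mean of $\Theta(\omega'\cos\vartheta+e\sin\vartheta)$ over unit vectors $e\perp\omega'$ is even and periodic in $\vartheta$, and holomorphic for $|{\rm Im}\,\vartheta|<\log\Lambda$. For real $\vartheta$, it is therefore a polynomial in $\cos\vartheta$ of degree less than $l$, up to $O(\Lambda^{-l})$. So the harmonic component $\Theta_l$ is at most $C^{l+1}\Lambda^{-l}$ on the real sphere. Since $Z_l$ reproduces $\Theta_l$, the same holds on $\Sigma_2$ with a larger $C$. By analytic continuation $\Theta=\sum\Theta_l$ on $\Sigma_2$, and (\ref{harm}) follows.

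Now let $|F|\le1$ on ${\bf D}_{r_1}$ and $\omega'\in\Sigma_2$. Expand $F=\sum F_j$ in homogeneous polynomials, so that $|F_j(y)|\le(|y|_\infty/r_1)^j$. Each $T_\omega[F_j]$ belongs to $\cal T$, with norm at most $C^{j+1}\Lambda^{j+2}$ for $\omega\in\Sigma_\Lambda$. We apply (\ref{harm}) to it with $N=2j+2$. The error lies in $\cal T$ and has norm at most $(C/\Lambda)^{j+1}$. Summing over $j$, we find that near $0$
$$T_{\omega'}[F]=\int_{S^{p-1}}T_\omega[\tilde F(\cdot,\omega)]\,d\omega+E'',\qquad E''\in{\cal T},\quad\|E''\|\le C/\Lambda .$$
Here $\tilde F(y,\omega)=\sum_j{\cal Z}_{2j+2}(\omega',\omega)F_j(y)$ is holomorphic and bounded by $C$ on ${\bf D}_{r_2}\times\Sigma_2$, with $r_2=r_1/(2A^2)$.

\medskip\noindent\emph{Step 3: iteration and positivity.}
We fix $\Lambda$ large, and then the dilation. By Steps 1 and 2, every $E\in\cal T$ is the sum of a tensor (\ref{super}), with $|F|\le C\|E\|$ on ${\bf D}_{r_2}\times\Sigma_2$, and of an element of $\cal T$ of norm at most $\|E\|/2$. By analytic continuation, this identity holds on a fixed neighborhood of $0$. Iterating, we see that every $E\in\cal T$ has the form (\ref{super}) there, with $|F|\le2C\|E\|$.

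The tensors $\int(1,\omega)^{\otimes2}F_*(\omega)\,d\omega$, with $F_*$ a polynomial which is positive on the sphere, form a convex cone. By (\ref{alg}), it is dense in the cone of nonnegative traceless tensors. So it contains the relative interior of that cone, and in particular $\mu(0)$. For the corresponding $F_*$, the tensor $E=\mu-\int T_\omega[F_*(\omega)]\,d\omega$ has norm $o(1)$ in $\cal T$. If $F$ represents $E$, then $F_*+{\rm Re}\,F$ is positive and analytic at real points, and it represents $\mu$. This proves Proposition \ref{gas}.

\subsection*{Proof of Theorem \ref{local} (ii)}

By continuity, there is a unit $\gamma$-timelike vector $v$ at $z_0$ with $HK(v,v)>0$. Set $s=H/K(v,v)>0$ and define $g_*$ at $z_0$ by
$$g_*^{-1}=\frac n{n+s}\,(\gamma^{-1}-s\,v\otimes v).$$
Then $\tr_{g_*}K=0$ and $\tr_{g_*}\gamma=n$. In a $\gamma$-orthonormal frame beginning with $v$,
$$g_*=\frac{n+s}n\;{\rm diag}\Bigl(-\frac1{1+s},1,\dots,1\Bigr),$$
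so $g_*-\gamma$ is positive definite.

Since $n\ge3$, a metric is determined by its $G$, and $\sqrt{-\det g}=|\det G|^{1/(n-2)}$. We extend $g_*$ by solving
\begin{equation}\label{ck}
\partial_aG^{ab}=0,\qquad G^{ab}K_{ab}=0,\qquad G^{ab}\gamma_{ab}=n|\det G|^{1/(n-2)} .
\end{equation}
At $g_*$, the differentials in $G$ of the two algebraic constraints are the quadratic forms $K$ and $\gamma-\frac n{n-2}g_*$. They are linearly independent: the first is nonzero and $g_*$-traceless, while the second has nonzero trace. So their values on two suitable vectors form an invertible matrix. As $n\ge3$, some hyperplane contains both vectors, and the two forms remain independent on it.

Use temporarily affine coordinates centered at $z_0$ in which this hyperplane is $\{z^0=0\}$. By the implicit function theorem, the constraints determine two of the $G^{ij}$ as analytic functions of $z$ and of the $G^{0a}$, the other $G^{ij}$ being kept constant. Then $\partial_0G^{0b}=-\partial_iG^{ib}$ is a Cauchy--Kovalevskaya system. Hence (\ref{ck}) has an analytic solution near $z_0$ with $g(z_0)=g_*$.

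The first two equations of (\ref{ck}) give $P_gX=0$, so $\mu=g-\gamma$ is conserved. The third one says that $\mu$ is traceless, and $\mu$ is positive definite near $z_0$. Proposition \ref{gas} provides $f$ such that $(g,u,f)$ is an analytic subrelativistic membrane near $z_0$. After a translation, we apply Theorem \ref{main} to a small cone containing $z_0$ in its interior. This completes the proof of Theorem \ref{local}.

\end{document}
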